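\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{as}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Contact process with stretched exponential degrees]{The survival probability of the contact process on trees with stretched exponential degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the contact process on a supercritical Galton--Watson tree whose offspring law has all moments but no exponential moment. The process is known to survive at every infection rate $\lambda>0$, and we determine how fast its survival probability vanishes as $\lambda\to0$. For offspring tails $e^{-k^r}$, $0<r<1$, we find the logarithmic asymptotics with the exact constant. For $r<1/3$, and for lognormal tails, we find the probability itself up to bounded factors. We deduce the corresponding estimates for the metastable density on the configuration model. The proofs rest on a bound for the extinction time on an arbitrary finite tree.\smallskip

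\noindent\textbf{Keywords.} contact process, Galton--Watson tree, stretched exponential distribution, survival probability, metastable density

\noindent\textbf{AMS subject classification:} 60K35, 60J80, 05C80.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vertex of large degree can keep an infection alive for a long time even if the infection rate $\lambda$ is small. For this reason the behaviour of the contact process on a random tree or graph near $\lambda=0$ is decided by the tail of the degrees. Two classes of tails are well understood. If the degrees have an exponential moment, the process dies out for small $\lambda$, see~\cite{BNNS}. If they follow a power law, it survives for every $\lambda>0$, and the order of the survival probability is a known power of $\lambda$ with logarithmic corrections, see~\cite{CD,MVY}. Stretched exponential and lognormal laws belong to neither class. Survival at all rates was proved by Pemantle~\cite{Pem} in the stretched exponential case and by Huang and Durrett~\cite{HD} for every law without exponential moments. To our knowledge the survival probability has not been determined for these laws, even on the logarithmic scale. That is the problem treated here.\medskip

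In the contact process each vertex of a graph is healthy or infected. An infected vertex recovers at rate $1$ and infects each neighbour at rate $\lambda$. We run the process on a Galton--Watson tree with offspring variable $\xi$ of mean $m>1$, with only the root infected at the start. Let $\rho(\lambda)$ be the probability, averaged over the tree, that the infection never disappears. Suppose that
\[
\P[\xi\ge k]\asymp e^{-k^r},\qquad r\in(0,1).
\]
We will show that, as $\lambda\to0$,
\[
-\log\rho(\lambda)\sim s^{-r/(1-r)},\qquad\text{where}\quad s=\frac{\lambda^2\log m}{\log(1/\lambda)},
\]
and that for $r<1/3$
\[
\rho(\lambda)\asymp s^{-r/(1-r)^2}\exp\left\{-s^{-r/(1-r)}\right\}.
\]
In the latter case survival has a single cause: the root itself has about $s^{-1/(1-r)}$ children. We also give two-sided bounds that need no regularity of the tail.\medskip

The main difficulty is the upper bound. The vertices that sustain the infection lie at mutual distances that are polynomial in $1/\lambda$, and between them are many vertices of intermediate degree which can reinforce one another. We control all of these interactions by one recursion on the tree. It charges a factor close to $\lambda$ for each edge and credits a factor close to $e^{\lambda^2k}$ to a vertex with $k$ children.\medskip

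Section~\ref{sec:prel} sets up the model and reviews earlier work, and Section~\ref{sec:main} states the results. The upper bounds are prepared in Sections~\ref{sec:reg} and~\ref{sec:weights} and the lower bounds in Section~\ref{sec:hubs}. They are put together in Section~\ref{sec:proofs} for trees and in Section~\ref{sec:conf} for finite graphs. An estimate for stars is proved in the appendix.\medskip

Limits are taken as $\lambda\to0$ unless another variable is indicated. We write $f\sim g$ if $f/g\to1$ and $f\asymp g$ if $f/g$ stays between two positive constants. The letters $c$ and $C$ stand for positive constants, not the same at each appearance. They may depend on the offspring law and on fixed parameters such as $\delta$ and $\varepsilon$, but not on $\lambda$ or on the degrees $k$, $K$ under consideration. From Section~\ref{sec:reg} on, every statement is made for all $\lambda$ below such a constant.

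\section{Preliminaries}\label{sec:prel}

We use the graphical construction, see~\cite{Lig}. Each vertex carries a Poisson process of recovery marks of rate $1$, and each oriented edge a Poisson process of arrows of rate $\lambda$, all independent. An infection path moves forward in time, avoids recovery marks and makes finitely many jumps along arrows. The infected set $I_t$ consists of the endpoints at time $t$ of the infection paths started in $I_0$ at time $0$. It is increasing in $I_0$ and in the graph.

For a rooted tree $\T$ we denote the root by $o$, the number of children of $v$ by $d(v)$, and the subtree formed by $v$ and its descendants by $\T_v$. Let $\tau$ be the extinction time of the process with $I_0=\{o\}$, and let $\tau_n$ be the extinction time on the tree cut at generation $n$. Then $\tau_n\uparrow\tau$. For the Galton--Watson tree we put
\[
\rho=\rho(\lambda)=\P[\tau=\infty].
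\]
We write $\rho_k$ for the same probability when the root is given exactly $k$ children, so that $\rho=\E[\rho_\xi]$.

\begin{as}\label{as:1}
We have $m=\E[\xi]>1$, $\E[\xi^j]<\infty$ for all $j\in\N$, and $\E[e^{t\xi}]=\infty$ for all $t>0$.
\end{as}

A given vertex of generation $n$ is infected before time $t$ with probability at most $(\lambda t)^n/n!$. Since $m<\infty$, almost surely only finitely many vertices are infected in bounded time.\medskip

The last condition of Assumption~\ref{as:1} cannot be dropped. Bhamidi, Nam, Nguyen and Sly~\cite{BNNS} proved that $\rho(\lambda)=0$ for small $\lambda$ if $\xi$ has an exponential moment. Their method is a recursion for the mean extinction time when the root has a permanently infected parent. Nam, Nguyen and Sly~\cite{NNS} refined it, and analysed the tails of the resulting random variables, to locate the critical value for large $m$. We will start from the same recursion, recalled in Lemma~\ref{lem:episode}. It credits a vertex with $k$ children with a factor of about $e^{\lambda k}$. The true lifetime of the infection on a star with $k$ leaves is $e^{(1+o(1))\lambda^2k}$ in the relevant range, see~\cite{HDper}, so for our purposes a different estimate is needed at large degrees.

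For power laws, Chatterjee and Durrett~\cite{CD} bounded the density of infected vertices on the configuration model between two powers of $\lambda$. Mountford, Valesin and Yao~\cite{MVY} identified this density with the survival probability on the limiting tree and found its order. If the degrees are at least $3$ and equal $k$ with probability of order $k^{-a}$, $a>3$, the order is
\begin{equation}\label{eq:MVY}
\frac{\lambda^{2a-3}}{\log^{2a-4}(1/\lambda)}.
\end{equation}
Their analysis locates, up to a constant factor, the degree above which a vertex can sustain the infection. This is enough for a polynomial tail. For a stretched exponential tail a constant factor in the degree changes $\log\rho$ by a constant factor, and the degree has to be found much more accurately.

The following heuristic calculation, of a kind familiar from~\cite{BCP,CPS,MVY}, shows what to expect. A vertex with $k$ children holds the infection for a time of about $e^{\lambda^2k}$. One attempt to cross $\ell$ edges succeeds with probability about $\lambda^\ell$. The vertex thus reaches depth $\ell=\lambda^2k/\log(1/\lambda)$, where it has of the order of $km^\ell=ke^{sk}$ descendants, with
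\begin{equation}\label{eq:s}
s=s(\lambda)=\frac{\lambda^2\log m}{\log(1/\lambda)}.
\end{equation}
It should be able to pass the infection to a vertex as large as itself once
\begin{equation}\label{eq:balance}
k\,e^{sk}\,\P[\xi\ge k]\ge1.
\end{equation}
Our results make this precise and show that no other strategy does better.

\section{Main results}\label{sec:main}

For $t>0$ let
\[
\kappa(t)=\min\left\{k\in\N\,:\,k\ge1/t,\ \P[\xi\ge k]\ge e^{-tk}\right\}.
\]
Under Assumption~\ref{as:1} this is finite, since $\xi$ has no exponential moment. Since $\xi$ has all moments,
\begin{equation}\label{eq:kappa}
t\kappa(t)/\log\kappa(t)\to\infty\qquad\text{as }t\to0.
\end{equation}

\begin{theorem}\label{thm:general}
Let Assumption~\ref{as:1} hold and let $s$ be given by~\eqref{eq:s}. For every $\varepsilon\in(0,1)$ and all sufficiently small $\lambda$,
\[
\exp\{-s\,\kappa((1-\varepsilon)s)\}\le\rho(\lambda)\le\exp\{-s\,\kappa((1+\varepsilon)s)\}.
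\]
\end{theorem}

More can be said if the tail is regular.

\begin{as}\label{as:2}
As $k\to\infty$ we have $\P[\xi\ge k]\asymp e^{-R(k)}$, where $R$ is an increasing $\mathcal C^1$ function on $[1,\infty)$ such that, for some $r\in[0,1)$,
\[
\lim_{x\to\infty}\frac{R(x)}{\log x}=\infty\qquad\text{and}\qquad\lim_{x\to\infty}\frac{xR'(x)}{R(x)}=r.
\]
\end{as}

Put $Q(x)=R(x)-\log x$. Then $xQ'(x)/Q(x)\to r$, so $Q$ is regularly varying with index $r$ and $Q(x)/x$ eventually decreases strictly to $0$. In view of~\eqref{eq:balance} we define the critical degree $k_\lambda$, for small $\lambda$, as the largest solution of
\begin{equation}\label{eq:klambda}
R(k_\lambda)=s\,k_\lambda+\log k_\lambda.
\end{equation}
By regular variation,
\begin{equation}\label{eq:orders}
k_\lambda=\lambda^{-2/(1-r)+o(1)}\qquad\text{and}\qquad R(k_\lambda)\sim sk_\lambda=\lambda^{-2r/(1-r)+o(1)}.
\end{equation}

\begin{theorem}\label{thm:precise}
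Let Assumptions~\ref{as:1} and~\ref{as:2} hold. For every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:precise}
\log\rho(\lambda)=-R(k_\lambda)+O\left(1+\lambda^{1-\varepsilon}R(k_\lambda)\right).
\end{equation}
In particular, if $r<1/3$ then
\[
\rho(\lambda)\asymp\P[\xi\ge k_\lambda].
\]
If $0<r<1/3$, the conditional laws of $s\,(d(o)-k_\lambda)$ given $\{\tau=\infty\}$ are tight as $\lambda\to0$.
\end{theorem}

Since $sk_\lambda\to\infty$, the last statement implies that, given survival, $d(o)/k_\lambda\to1$ in probability.

\begin{corollary}\label{cor:weibull}
Let $m>1$ and $\P[\xi\ge k]\asymp e^{-k^r}$ with $r\in(0,1)$. Then
\[
-\log\rho(\lambda)\sim\left(\frac{\log(1/\lambda)}{\lambda^2\log m}\right)^{r/(1-r)}.
\]
If $r<1/3$, then $\rho(\lambda)\asymp s^{-r/(1-r)^2}\exp\{-s^{-r/(1-r)}\}$.
\end{corollary}

We now pass to finite graphs. Let $D$ be a nonnegative integer random variable with finite positive mean. Give the vertices $1,\dots,n$ independent numbers of half-edges distributed as $D$, add one half-edge to a uniformly chosen vertex if the total is odd, and pair the half-edges uniformly. The resulting multigraph $G_n$ is the configuration model. The offspring law attached to it is
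\begin{equation}\label{eq:biased}
\P[\xi=k]=\frac{(k+1)\P[D=k+1]}{\E[D]},\qquad k\ge0.
\end{equation}

\begin{theorem}\label{thm:density}
Suppose that the law~\eqref{eq:biased} satisfies Assumptions~\ref{as:1} and~\ref{as:2}, and start the contact process on $G_n$ with all vertices infected. For every $\varepsilon\in(0,1)$ there is $C$ with the following property. For each sufficiently small $\lambda$ and each sequence $t_n\to\infty$ with $\log t_n=O(\log n)$,
\[
\lim_{n\to\infty}\P\left[\left|\log\frac{|I_{t_n}|}{\lambda n}+R(k_\lambda)\right|\le C\left(1+\lambda^{1-\varepsilon}R(k_\lambda)\right)\right]=1.
\]
In particular, for $r<1/3$ the density $|I_{t_n}|/n$ lies, with probability tending to one, between two constant multiples of $\lambda\,\P[\xi\ge k_\lambda]$.
\end{theorem}

\begin{remark}
Lognormal tails such as $R(x)=(\log x)^2$ have $r=0$, so $\rho$ is determined up to bounded factors. In this example $-\log\rho\sim4\log^2(1/\lambda)$. At the other extreme, if $-\log\P[\xi\ge k]\sim k/\log k$, then $\log\kappa(t)\sim1/t$ and Theorem~\ref{thm:general} gives $\log\log(1/\rho)\sim1/s$.
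\end{remark}

\begin{remark}
Power laws are excluded by Assumption~\ref{as:1}. Still, if one inserts $\P[\xi\ge k]\asymp k^{2-a}$ with $a>3$ in~\eqref{eq:klambda}, then $\lambda\,\P[\xi\ge k_\lambda]$ has the order~\eqref{eq:MVY}. One formula therefore describes the density in both settings.
\end{remark}

\begin{remark}
For $r\ge1/3$ the error term in~\eqref{eq:precise} is unbounded, and we do not determine $\rho$ up to bounded factors. We also do not consider superpolynomial times in Theorem~\ref{thm:density}.
\end{remark}

\section{Regeneration lemmas}\label{sec:reg}

Fix $\delta\in(0,1/10)$ and put
\[
\alpha=\lambda^{1-3\delta},\qquad\beta=\exp\{3\lambda^{1-\delta}\},\qquad t_0=\log^2(1/\lambda).
\]
An integer $k\ge0$ is \emph{small} if $k\le\lambda^{-\delta}$ and \emph{large} otherwise.

In this section $\T$ is a deterministic finite rooted tree. We allow each vertex its own positive recovery rate and call it \emph{ordinary} if this rate is $1$. The \emph{driven process} on $\T_v$ is the contact process on $\T_v$ in which $v$ is also infected by outside arrows, arriving at rate $\lambda$. Let $S(v)$ be the mean time it needs to go from $\{v\}$ to $\emptyset$. Its stationary probability of being empty is $1/(1+\lambda S(v))$.

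Let $v$ be ordinary. For each child $u$ of $v$ run the driven process on $\T_u$ from $\emptyset$, using all arrows from $v$ to $u$ as outside arrows, whatever the state of $v$. We call these independent processes \emph{auxiliary}. Let $\sigma_v$ be the first recovery mark of $v$ at which all of them are empty. The next lemma is the recursion of~\cite{BNNS}.

\begin{lemma}\label{lem:episode}
If $v$ is ordinary, the driven process on $\T_v$ started from $\{v\}$ is empty at time $\sigma_v$, and
\[
S(v)\le\E[\sigma_v]=\prod_{u}(1+\lambda S(u)),
\]
where the product runs over the children of $v$.
\end{lemma}

\begin{proof}
The part of the process lying in $\T_u$ is contained in the auxiliary process on $\T_u$, which gives the first claim. The recovery marks of $v$ at which all auxiliary processes are empty form a renewal process. By independence its long-run rate is $\prod_u(1+\lambda S(u))^{-1}$, and $\E[\sigma_v]$ is the inverse of this rate.
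\end{proof}

The lemma is wasteful because it waits for all infections in the subtrees, while most of these end quickly and never return to $v$. We first measure the ones that matter. Call a vertex $u\ne o$ \emph{light} if $u$ and its children are ordinary, $d(u)$ is small, and $S(x)\le1+5\lambda^{1-\delta}$ for every child $x$ of $u$. For such $u$ put $L_u=\sigma_u$ if $\sigma_u>t_0$. If $\sigma_u\le t_0$, let $L_u$ be the time of the last arrow from $u$ to its parent in $[0,\sigma_u)$, with $L_u=0$ if there is none.

\begin{lemma}\label{lem:light}
If $u$ is light, then $\E[L_u]\le(1+\alpha)\lambda$.
\end{lemma}

\begin{proof}
Define $\sigma^\circ$ in the same way as $\sigma_u$ and with the same marks, but after deleting everything below the children of $u$. Then $\sigma^\circ\le\sigma_u$, and by Lemma~\ref{lem:episode}
\[
\E[\sigma_u-\sigma^\circ]\le(1+\lambda+5\lambda^{2-\delta})^{d(u)}-(1+\lambda)^{d(u)}\le C\lambda^{2-2\delta}.
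\]
In the reduced system let $N_t$ be one plus the number of infected children for $t<\sigma^\circ$, and let $N_{\sigma^\circ}=0$. This chain steps up at rate at most $\lambda^{1-\delta}$ and down at rate at least $1$. Hence $e^{t/4}2^{N_t}$, stopped at $\sigma^\circ$, is a supermartingale and $\E[e^{\sigma^\circ/4}]\le2$. Since $x\1_{\{x>t_0\}}\le2(x-t_0/2)_+$,
\[
\E[\sigma_u\1_{\{\sigma_u>t_0\}}]\le2\E[\sigma_u-\sigma^\circ]+2\E[(\sigma^\circ-t_0/2)_+]\le C\lambda^{2-2\delta}.
\]
With probability at least $1-\lambda^{1-\delta}$ the first recovery mark of $u$ precedes all arrows from $u$ to its children, and then it equals $\sigma_u$. Therefore
\[
\E[\sigma_u^2\1_{\{\sigma_u\le t_0\}}]\le2+t_0^2\lambda^{1-\delta}.
\]
The arrows from $u$ to its parent are independent of $\sigma_u$. Given $\sigma_u$, the sum of their times in $[0,\sigma_u)$ has mean $\lambda\sigma_u^2/2$. Altogether $\E[L_u]\le\lambda+C\lambda^{2-2\delta}\le(1+\alpha)\lambda$.
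\end{proof}

We can now replace the factor $1+\lambda S(u)$ of a light child by about $e^{\lambda^2}$. To do so we give each infection entering a light subtree its own randomness. The infections that matter then behave like the customers of an infinite-server queue, and we wait for this queue to be empty.

\begin{lemma}[Regeneration lemma]\label{lem:regen}
Let $v$ be ordinary and let $U$ be a set of light children of $v$. Then
\[
S(v)\le\lambda^{-1}e^{(1+\alpha)\lambda^2|U|}\prod_{u\notin U}(1+\lambda S(u)),
\]
where the product runs over the remaining children of $v$.
\end{lemma}

\begin{proof}
We construct the driven process on $\T_v$, started from $\{v\}$, as follows. We keep the outside arrows, the recovery marks of $v$ and the arrows from $v$ to its children. For $u\notin U$ we also keep the marks and arrows in $\T_u$ and the arrows from $u$ to $v$. To each arrow from $v$ to some $u\in U$, at time $t'$ say, we attach a \emph{layer born at $t'$}. This is an independent copy of the marks and arrows in $\T_u$ and of the arrows from $u$ to $v$, shifted to start at time $t'$. Each layer has its own copies $\sigma$ and $L$ of $\sigma_u$ and $L_u$.

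If $v$ is infected and $u$ is healthy just before $t'$, then $u$ becomes infected and is assigned to the new layer. An infected vertex of $\T_u$ obeys the recovery marks and outgoing arrows of its layer. When it infects a healthy vertex of $\T_u$, that vertex is assigned to the same layer. At each moment every infected vertex obeys exactly one family of Poisson clocks, selected by the past, so the process has the correct transition rates. A vertex assigned to a layer born at $t'$ is joined to $(u,t')$ by an infection path of that layer. By Lemma~\ref{lem:episode}, no vertex is assigned to the layer from time $t'+\sigma$ on.

Call $t$ a \emph{cut} if
\begin{itemize}
\item $t$ is a recovery mark of $v$,
\item the auxiliary processes on $\T_u$, $u\notin U$, are empty at time $t$,
\item $t$ lies in none of the intervals $[t',t'+L]$ belonging to the layers.
\end{itemize}
The three conditions involve independent objects. The intervals are the service periods of an $M/G/\infty$ queue started empty, and the probability that this queue is empty at time $t$ tends to $\exp\{-\lambda\sum_{u\in U}\E[L_u]\}$ as $t\to\infty$. At a cut both the queue and the auxiliary processes start afresh. So the cuts form a renewal process, and by Lemma~\ref{lem:light} its mean gap $\mu$ satisfies
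\[
1\le\mu\le e^{(1+\alpha)\lambda^2|U|}\prod_{u\notin U}(1+\lambda S(u)).
\]

Suppose that $t$ is a cut and that no outside arrow falls in $[t,t+t_0]$. We claim that the process is empty at time $t+t_0$. At time $t$ the vertex $v$ and the subtrees $\T_u$, $u\notin U$, are healthy. A layer born at $t'<t$ that still has a vertex assigned to it satisfies $L<t-t'<\sigma$. By the definition of $L$, it has $\sigma\le t_0$ and contains no arrow to $v$ in $[t,t'+\sigma)$. Thus $v$ is not reinfected during $[t,t+t_0]$, no new layer receives a vertex, and the old ones are vacated by time $t+t_0$. This proves the claim.

Let $T_1$ be the first cut and $T_{i+1}$ the first cut after $T_i+t_0$. Cuts are recovery marks, so the mean number of cuts in $(T_i,T_i+t_0]$ is at most $t_0$. Wald's identity gives $\E[T_{i+1}-T_i]\le\mu(1+t_0)$. The outside arrows are independent of the cuts. Hence the first $i$ for which $[T_i,T_i+t_0]$ contains none of them is geometric with mean $e^{\lambda t_0}\le2$, and it is independent of the cuts. We conclude that $S(v)\le t_0+2\mu(1+t_0)\le\mu/\lambda$.
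\end{proof}

\section{Capped weights}\label{sec:weights}

We call an integer $K\ge2$ \emph{admissible} if $sK\ge\log K$. For small $\lambda$ this forces $K\ge1/s$, so $K$ is large and $K\ge1/\lambda$. Define
\[
w(k)=\begin{cases}\lambda\beta&\text{if $k$ is small},\\ \lambda^{-3}e^{(1+\alpha)\lambda^2k}&\text{if $k$ is large}.\end{cases}
\]
Fix an admissible $K$ and put $z_*=w(K)$ and $H=\lambda^2z_*$. Note that $1/H\le\lambda e^{-\lambda^2K}$. On a finite rooted tree define, from the leaves to the root,
\begin{equation}\label{eq:z}
z(v)=\max\Big\{1,\ \min\Big\{z_*,\ w(d(v))\prod_uz(u)\Big\}\Big\},
\end{equation}
where the product runs over the children of $v$. After taking logarithms this is a capped recursion of Derrida--Retaux type~\cite{DR}. It lets nearby vertices of large degree add up their strength, as in the cumulative merging of M\'enard and Singh~\cite{MS}.

\begin{lemma}\label{lem:weights}
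On any finite rooted tree with all recovery rates equal to $1$,
\[
\P[\tau>H]\le\frac4H+\frac{2z(o)}{z_*}.
\]
\end{lemma}

\begin{proof}
Call $v$ \emph{saturated} if $z(v)=z_*$. Delete all strict descendants of saturated vertices, and give the remaining saturated vertices, which are now leaves, the recovery rate $1/H$. We keep the original values of $z$ and show by induction from the leaves that in this trimmed tree
\begin{equation}\label{eq:Sbound}
S(v)\le\beta+\lambda^2z(v).
\end{equation}
If $v$ is saturated, then $S(v)=H=\lambda^2z(v)$. Otherwise $v$ is ordinary, it has kept all its children, and $z(v)\ge w(d(v))\Pi$ with $\Pi=\prod_uz(u)$. For each child $u$ the induction hypothesis gives
\begin{equation}\label{eq:factor}
1+\lambda S(u)\le1+2\lambda+\lambda^3z(u)\le(1+3\lambda)\left(1+\lambda^3(z(u)-1)\right).
\end{equation}

Let $d(v)$ be small. Expanding the product shows that $\prod_u(1+\lambda^3(z(u)-1))\le1+\lambda^3\Pi$. By Lemma~\ref{lem:episode},
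\[
S(v)\le\beta(1+\lambda^3\Pi)=\beta+\lambda^2w(d(v))\Pi\le\beta+\lambda^2z(v).
\]

Let $d(v)$ be large, and let $U$ be the set of children with $z(u)\le2$. Recall that $w(k)\ge\lambda^{-3}$ for large $k$, and in particular $z_*\ge\lambda^{-3}$. For $u\in U$, formula~\eqref{eq:z} shows that $d(u)$ is small and that each child $x$ of $u$ has $z(x)\le2/\lambda$. So $u$ and its children are ordinary, and $S(x)\le\beta+2\lambda\le1+5\lambda^{1-\delta}$. That is, $u$ is light. For $u\notin U$ the first inequality in~\eqref{eq:factor} gives $1+\lambda S(u)\le z(u)$. Lemma~\ref{lem:regen} now yields $S(v)\le\lambda^2w(d(v))\Pi$, and~\eqref{eq:Sbound} is proved.

Let $\tau'$ be the extinction time on the trimmed tree, so that $\E[\tau']\le S(o)$. The processes on the two trees can be coupled to agree until a saturated vertex is infected. Such a vertex then stays infected for a mean time $H$, so this event has probability at most $\E[\tau']/H$. Also $\P[\tau'>H]\le\E[\tau']/H$. Hence $\P[\tau>H]\le2S(o)/H$, and the lemma follows from~\eqref{eq:Sbound}.
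\end{proof}

We return to the Galton--Watson tree, under Assumption~\ref{as:1}. Let $z_n$ be the value of $z(o)$ on the tree cut at generation $n$, so that $z_0=1$. Let $z_{n,k}$ be the same variable when the root has $k$ children. Since $\tau_n\uparrow\tau$, Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:rhoz}
\rho\le\frac4H+2\sup_n\frac{\E[z_n]}{z_*}\qquad\text{and}\qquad\rho_k\le\frac4H+2\sup_{n\ge1}\frac{\E[z_{n,k}]}{z_*}.
\end{equation}
Write $\bar k=\min\{k,K\}$ and let $z_n^{(i)}$ be the independent copies of $z_n$ belonging to the children of the root. By~\eqref{eq:z},
\begin{equation}\label{eq:rec}
z_{n+1,k}\le\begin{cases}\max\big\{1,\ \lambda\beta\prod_{i\le k}z_n^{(i)}\big\}&\text{if $k$ is small},\\[2pt] w(\bar k)\prod_{i\le\bar k}z_n^{(i)}&\text{if $k$ is large}.\end{cases}
\end{equation}

A fractional moment of $z_n$ will be enough for Theorem~\ref{thm:general}. To lose only a bounded factor we need a tail estimate with an almost critical exponent. Define $\theta$, $b$ and $h$ by
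\[
(\lambda\beta)^{-\theta}=b=\frac m{1-\lambda},\qquad h=\theta(1+\alpha)\lambda^2.
\]
Then $s\le h\le(1+2\alpha)s$, and $w(k)^\theta=\lambda^{-3\theta}e^{hk}\asymp e^{hk}$ uniformly over large $k$. For a fixed $\gamma\in(0,1/2]$ put
\begin{equation}\label{eq:Phi}
\varphi(k)=h\bar k\left(1+\gamma\Big(1-\frac{\bar k}K\Big)\right),\qquad\Phi=\E\left[\frac{K^2}{\bar\xi}\,e^{\varphi(\xi)}\1_{\{\xi\text{ large}\}}\right].
\end{equation}

\begin{proposition}\label{prop:upper}
There is a constant $c_0>0$ such that, if $K$ is admissible and $\Phi\le c_0$, then
\[
\rho_k\le\begin{cases}C\lambda(k+1)^2\,e^{-hK}/K&\text{if $k$ is small},\\ C\,e^{\varphi(k)-hK}&\text{if $k$ is large}.\end{cases}
\]
\end{proposition}

\begin{proof}
Put $V_n=z_n^\theta$, $V_{n,k}=z_{n,k}^\theta$, $V_*=z_*^\theta\asymp e^{hK}$ and $\eta=\gamma/K$. We prove by induction that
\begin{equation}\label{eq:weak}
F_n(t):=t\,\P[V_n>t]\le\eta\qquad\text{for all }t\ge1.
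\end{equation}
We have $F_0=0$, and $F_n(t)=0$ for $t\ge V_*$. Assume~\eqref{eq:weak} for all indices up to $n$, and let $1\le t<V_*$.

Let $k$ be large and put $p=1-\bar k\eta\in[1/2,1)$. By~\eqref{eq:weak}, $\E[V_n^p]\le1+\eta/(1-p)=1+1/\bar k$. Thus~\eqref{eq:rec} gives
\begin{equation}\label{eq:largek}
\E\left[(V_{n+1,k}/V_*)^p\right]\le e\cdot e^{-ph(K-\bar k)}=e\cdot e^{\varphi(k)-hK}.
\end{equation}
By Markov's inequality, $t\,\P[V_{n+1,k}>t]\le C(t/V_*)^{\bar k\eta}e^{\varphi(k)}$. The large values of $\xi$ therefore contribute to $F_{n+1}(t)$ at most
\[
J(t)=C\,\1_{\{t<V_*\}}\,\E\left[(t/V_*)^{\bar\xi\eta}e^{\varphi(\xi)}\1_{\{\xi\text{ large}\}}\right].
\]
Summing a geometric series with ratio $b^{-\bar\xi\eta}$ we get, for $c_0$ small enough,
\begin{equation}\label{eq:J}
\sum_{j\ge0}J(b^jt)\le C\,\E\left[\frac{e^{\varphi(\xi)}}{\bar\xi\eta}\1_{\{\xi\text{ large}\}}\right]=\frac{C\Phi\eta}{\gamma^2}\le\frac\eta2.
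\end{equation}

Let $k$ be small. If $V_{n+1,k}>t$, then a product of $k$ independent copies of $V_n$ exceeds $bt$. Either one factor exceeds $bt$, or at least two factors exceed $1$ and the product exceeds $bt$. The second event is increasing in the factors. By~\eqref{eq:weak}, $\log V_n$ is stochastically dominated by a variable that is standard exponential with probability $\eta$ and zero otherwise. A sum of $j$ standard exponential variables exceeds $\log(bt)$ with probability at most $x^{j-1}/t$, where $x=1+\log(bV_*)\le CsK$. Since $\eta x\le Cs$ and $k\eta x\le1$, the second event has probability at most
\[
\frac1t\sum_{j\ge2}\frac{(k\eta)^jx^{j-1}}{j!}\le\frac{Ck^2\eta s}t.
\]
Hence
\begin{equation}\label{eq:smallk}
\P[V_{n+1,k}>t]\le k\,\P[V_n>bt]+Ck^2\eta s/t.
\end{equation}

Averaging over $k$ and using $m/b=1-\lambda$, we obtain for all $t\ge1$
\[
F_{n+1}(t)\le(1-\lambda)F_n(bt)+C\eta s+J(t).
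\]
The same holds for all smaller indices. Iterating down to $F_0$ and using~\eqref{eq:J} gives $F_{n+1}(t)\le C\eta s/\lambda+\eta/2\le\eta$. This proves~\eqref{eq:weak}, so~\eqref{eq:largek} and~\eqref{eq:smallk} hold for every $n$.

It remains to apply~\eqref{eq:rhoz}. As $\lambda^2\ge h+s$ and $K$ is admissible,
\[
1/z_*\le1/H\le\lambda e^{-hK}/K.
\]
For large $k$ we have $z_{n,k}/z_*\le(V_{n,k}/V_*)^p$, and~\eqref{eq:largek} gives the claim. For small $k$, by~\eqref{eq:weak} and~\eqref{eq:smallk},
\begin{align*}
\frac{\E[z_{n,k}]}{z_*}&\le\frac1{z_*}+\int_1^{V_*}\frac{t^{1/\theta-1}}{\theta V_*^{1/\theta}}\cdot\frac\eta t\left(k\1_{\{t<V_*/b\}}+Ck^2s\right){\rm d}t\\
&\le\frac1{z_*}+\frac{C\eta}{V_*}\left(k\,b^{1-1/\theta}+k^2s\right).
\end{align*}
Since $b^{-1/\theta}=\lambda\beta$ and $s\le\lambda$, the claim follows in this case as well.
\end{proof}

\section{Survival through hubs}\label{sec:hubs}

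The lower bounds follow the usual plan of passing the infection from one star to the next, as in~\cite{Pem,CD,MVY,HD}. We need the exponent of the lifetime of a star with a relative error of order $\lambda$. The next lemma, proved in the appendix, provides this.

\begin{lemma}\label{lem:star}
There is a constant $C_0$ such that for every admissible $k$ the contact process on a star with $k$ leaves, started from the centre, is alive at time
\[
T(k)=k^{-7}\exp\{(1-C_0\lambda)\lambda^2k\}
\]
with probability at least $1/3$.
\end{lemma}

\begin{proposition}\label{prop:lower}
Let Assumption~\ref{as:1} hold. There are constants $c$ and $C_1$ such that, if $k$ is admissible and
\begin{equation}\label{eq:cond}
k^{1-C_1/\log(1/\lambda)}\,e^{(1-C_1\lambda)sk}\,\P[\xi\ge k]\ge1,
\end{equation}
then $\rho\ge c\,\P[\xi\ge k]$. If Assumption~\ref{as:2} holds too, then for every $B>0$
\begin{equation}\label{eq:long}
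\liminf_{n\to\infty}\P\left[\tau_n>e^{Bn}\right]\ge c\,\P[\xi\ge k].
\end{equation}
\end{proposition}

\begin{proof}
A \emph{hub} is a vertex with at least $k$ children. Put
\[
\ell=\left\lfloor\frac{(1-(C_0+1)\lambda)\lambda^2k-12\log k}{\log(1/\lambda)}\right\rfloor.
\]
Admissibility gives $2\le\ell\le\lambda^2k$. Suppose that the root is a hub. Say that a vertex $x$ of generation $\ell$ is \emph{reached} if some infection path leads from $(o,0)$ to $x$ and stays in the generations before $\ell$ until its last jump.

Condition on the tree up to generation $\ell$. Run the process restricted to the star formed by $o$ and $k$ of its children, and inspect it at the times $0,2k,4k,\dots$ not exceeding $T(k)$. Whenever it is alive, choose an infected vertex of the star and consider the shortest path from there to $x$, which has at most $\ell+1\le k$ edges. At each step of this path the forward arrow precedes the next recovery mark with probability $\lambda/(1+\lambda)$, and given this the step takes a mean time less than $1$. By Markov's inequality, $x$ is reached within time $2k$ with conditional probability at least
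\[
\frac12\left(\frac\lambda{1+\lambda}\right)^{\ell+1}\ge\frac1{4k}\exp\{-\ell\log(1/\lambda)-\lambda^3k\}\ge\frac{k^4}{4T(k)}.
\]
There are at least $T(k)/(2k)$ inspection times. By Lemma~\ref{lem:star}, $x$ is reached with probability at least $1/3-e^{-k^3/8}\ge1/4$. It follows that with probability at least $1/7$ one eighth or more of generation $\ell$ is reached.

As $\xi$ has finite variance, Chebyshev's inequality shows that generation $\ell$ has at least $km^{\ell-1}/2$ vertices with probability $1-O(1/k)$. Each reached vertex is a hub with probability $\P[\xi\ge k]$, independently. For $C_1\ge C_0+1+12\log m$, condition~\eqref{eq:cond} and $k\ge1/\lambda$ give
\[
km^{\ell-1}\P[\xi\ge k]\ge m^{-2}k^{(C_1-12\log m)/\log(1/\lambda)}\ge m^{-14}e^{C_1}.
\]
So, if $C_1$ is large enough, at least $20$ hubs are reached with probability at least $1/10$.

Repeat the construction in $\T_x$ for every reached hub $x$, starting at the first time $x$ is reached. These subtrees and their marks are independent, and all that has been revealed about them is that their roots are hubs. The reached hubs in generations $0,\ell,2\ell,\dots$ thus form a Galton--Watson process $(Y_i)_{i\ge0}$. It dominates the one with $20$ children with probability $1/10$ and no children otherwise, which has mean $2$. Hence, with probability at least an absolute constant, $Y_i\ge(3/2)^i$ for all large $i$. On this event infinitely many vertices are infected, so $\tau=\infty$. This proves the first claim.

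For the second, fix $\lambda$ and $B$, and put $i=\lfloor(n-1)/\ell\rfloor$ and $k'=\lceil3Bn/\lambda^2\rceil$. Given the first $i$ rounds of the construction, the $Y_i$ reached hubs of generation $i\ell$ have independent numbers of children, distributed as $\xi$ given $\xi\ge k$. Under Assumption~\ref{as:2} we have $\P[\xi\ge k']=e^{-o(n)}$ as $n\to\infty$. So on $\{Y_i\ge(3/2)^i\}$ one of these hubs has at least $k'$ children, with conditional probability tending to one. Its star lies in the first $n$ generations. For large $n$ the integer $k'$ is admissible and $T(k')>e^{Bn}$. Lemma~\ref{lem:star} gives~\eqref{eq:long}.
\end{proof}

\section{Asymptotics of the survival probability}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By~\eqref{eq:kappa}, $k=\kappa((1-\varepsilon)s)$ is admissible and $sk\to\infty$. As $\P[\xi\ge k]\ge e^{-(1-\varepsilon)sk}$, condition~\eqref{eq:cond} holds. Proposition~\ref{prop:lower} gives $\rho\ge ce^{-(1-\varepsilon)sk}\ge e^{-sk}$.

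For the upper bound we use Section~\ref{sec:weights} with $K=\kappa((1+\varepsilon)s)$, which is also admissible. By the minimality of $K$,
\begin{equation}\label{eq:minimal}
\P[\xi\ge k]\le\P[\xi\ge k-1]\le Ce^{-(1+\varepsilon)sk}\qquad\text{for }k\le K.
\end{equation}
Let $\vartheta=(1+\varepsilon/2)\log m/\log(1/\lambda)$ and $y_n=\E[z_n^\vartheta]-1$, so that $y_0=0$. Assume that $y_n\le\lambda^3$, and note that $\lambda^3=o(s)$. We use~\eqref{eq:rec} and the inequality $(qx-1)_+\le q(x-1)$, valid for $0\le q\le1\le x$, to get
\begin{align*}
y_{n+1}&\le(\lambda\beta)^\vartheta\,\E\left[((1+y_n)^\xi-1)\1_{\{\xi\text{ small}\}}\right]+\E\left[w(\bar\xi)^\vartheta(1+y_n)^{\bar\xi}\1_{\{\xi\text{ large}\}}\right]\\
&\le\left(m^{-\varepsilon/2}+o(1)\right)y_n+C\sum_{\lambda^{-\delta}<k\le K}e^{(1+2\varepsilon/3)sk}\,\P[\xi\ge k].
\end{align*}
By~\eqref{eq:minimal} the last sum is at most $C\sum_{k>\lambda^{-\delta}}\P[\xi\ge k]^{\varepsilon/6}$. This is $o(\lambda^3)$, since $\xi$ has all moments. By induction $y_n\le\lambda^3$ for all $n$. Consequently
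\[
\E[z_n/z_*]\le\E[(z_n/z_*)^\vartheta]\le2e^{-(1+\varepsilon/2)sK},
\]
and~\eqref{eq:rhoz} gives $\rho\le Ce^{-(1+\varepsilon/2)sK}\le e^{-sK}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Take $\delta\le\varepsilon/3$, so that $\alpha\le\lambda^{1-\varepsilon}$. Recall that $Q(k_\lambda)=sk_\lambda$. By Assumption~\ref{as:2}, integers asymptotic to $k_\lambda$ are admissible, and
\begin{equation}\label{eq:slope}
Q'(x)=(r+o(1))s\quad\text{and}\quad R'(x)=(r+o(1))s\qquad\text{for }x\sim k_\lambda.
\end{equation}
Below, $A$ is a large constant, chosen before $\lambda$ is taken small.\medskip

We begin with the lower bound. Let $k=\lceil k_\lambda+A(1/s+\lambda k_\lambda)\rceil$, so that $k\sim k_\lambda$. By~\eqref{eq:orders}, $\log k/\log(1/\lambda)$ is bounded. By~\eqref{eq:slope} the logarithm of the left side of~\eqref{eq:cond} is at least
\[
sk-Q(k)-C_1\lambda sk-C\ge(1-r+o(1))A(1+\lambda sk_\lambda)-2C_1\lambda sk_\lambda-C,
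\]
which is positive if $A$ is large. Proposition~\ref{prop:lower} and~\eqref{eq:slope} give
\begin{equation}\label{eq:lowerfinal}
\rho\ge c\,\P[\xi\ge k]\ge c\exp\{-R(k_\lambda)-A(1+\lambda R(k_\lambda))\}.
\end{equation}

For the upper bound let $K=\lfloor k_\lambda-A(1/s+\alpha k_\lambda)\rfloor$ and $\gamma=(1-r)/4$. Again $K\sim k_\lambda$. By~\eqref{eq:slope} and $h\le(1+2\alpha)s$, for large $A$,
\[
M:=Q(K)-hK\ge(1-r+o(1))A(1+\alpha sk_\lambda)-2\alpha sk_\lambda\ge(1-r)A/2.
\]
Since $1-2\gamma>r$, the function $Q(x)/x^{1-2\gamma}$ decreases on $[\lambda^{-\delta},\infty)$. For large $k\le K$ and $y=k/K$ we therefore have
\[
Q(k)\ge Q(K)y^{1-2\gamma}\ge(hk+My)(1+2\gamma(1-y)).
\]
Comparing with $\varphi(k)=hk(1+\gamma(1-y))$ we find
\begin{equation}\label{eq:gap}
Q(k)-\varphi(k)\ge\begin{cases}\gamma Q(k)/4&\text{if }\lambda^{-\delta}<k<K/2,\\ M/2+\gamma s(K-k)/2&\text{if }K/2\le k\le K.\end{cases}
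\end{equation}

We split the expectation $\Phi$ in~\eqref{eq:Phi} accordingly. The part with $\xi<K/2$ is at most
\[
CK^2\sum_{k>\lambda^{-\delta}}e^{-\gamma Q(k)/4}=o(1),
\]
because $K$ grows polynomially in $1/\lambda$ and $Q(k)/\log k\to\infty$. For $j\ge0$ let $\Phi_j$ be the part with $\bar\xi\ge K/2$ and $j\le s(K-\bar\xi)<j+1$. On this range $\varphi$ varies by a bounded amount. If $k$ is the smallest integer in the range, then by~\eqref{eq:gap}
\begin{equation}\label{eq:Phij}
\Phi_j\le CKe^{\varphi(k)-R(k)}\le Ce^{\varphi(k)-Q(k)}\le Ce^{-M/2-\gamma j/2},
\end{equation}
with $C$ independent of $A$. Hence $\Phi\le c_0$ if $A$ is large. Averaging the bounds of Proposition~\ref{prop:upper} over $\xi$, and using $K/\bar\xi\ge1$, gives $\rho\le C(\lambda+\Phi)e^{-hK}/K$. Moreover, by~\eqref{eq:klambda},
\begin{equation}\label{eq:upperfinal}
\frac{e^{-hK}}K\le C\,\frac{e^{-sk_\lambda}}{k_\lambda}\,e^{s(k_\lambda-K)}\le C\exp\{-R(k_\lambda)+A(1+\alpha R(k_\lambda))\}.
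\end{equation}
Together with~\eqref{eq:lowerfinal} this proves~\eqref{eq:precise}.\medskip

Let $r<1/3$. Then $2r/(1-r)<1$, so by~\eqref{eq:orders} we can take $\varepsilon$ with $\lambda^{1-\varepsilon}R(k_\lambda)\to0$. It follows that
\[
\rho\asymp e^{-hK}/K\asymp e^{-R(k_\lambda)}\asymp\P[\xi\ge k_\lambda]
\]
and that $k_\lambda-K=O(1/s)$. For a fixed $j\ge1$, average Proposition~\ref{prop:upper} over $\xi\le K-j/s$ only. By~\eqref{eq:Phij},
\[
\P[d(o)\le K-j/s\mid\tau=\infty]\le Ce^{-\gamma j/2}+o(1).
\]
On the other side, by~\eqref{eq:slope},
\[
\P[d(o)\ge k_\lambda+j/s\mid\tau=\infty]\le\P[\xi\ge k_\lambda+j/s]/\rho\le Ce^{-(r+o(1))j}.
\]
For $r>0$ these two bounds give tightness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weibull}]
Here $R(x)=x^r$, and $k_\lambda\sim x_0=s^{-1/(1-r)}$. The function $x^r-sx$ vanishes at $x_0$ and equals $\log k_\lambda$ at $k_\lambda$. Its derivative between these points is $-(1-r)s\,(1+O(|k_\lambda/x_0-1|))$. This shows first that $|k_\lambda/x_0-1|=O(x_0^{-r}\log x_0)$, and then that $s(x_0-k_\lambda)=(\log x_0)/(1-r)+o(1)$. Thus
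\[
R(k_\lambda)=sk_\lambda+\log k_\lambda=x_0^r-\frac r{1-r}\log x_0+o(1),
\]
and both claims follow from Theorem~\ref{thm:precise}.
\end{proof}

\section{Density on the configuration model}\label{sec:conf}

We pass from trees to graphs by duality and a second moment argument, as in~\cite{CD,MVY}; see~\cite{JLM} for general locally convergent graphs. Let $\widehat\T$ be the tree in which the root has $D$ children and all other vertices have offspring law~\eqref{eq:biased}. The survival probability on $\widehat\T$ is $\E[\rho_D]$.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $N=\lfloor\log n/(20\log m)\rfloor$. With probability tending to one as $n\to\infty$, the balls of radius $N$ around the vertices $1$ and $2$ can be coupled to be disjoint and equal to two independent copies of $\widehat\T$ cut at generation $N$. This is the standard exploration coupling, and we recall why it applies. Since $D$ has all moments, with high probability all degrees are at most $n^{1/10}$, and the empirical version of~\eqref{eq:biased} is within $n^{-1/3}$ of~\eqref{eq:biased} in total variation. By Markov's inequality, with high probability the two trees have at most $n^{1/10}$ vertices up to generation $N+1$. Pair the half-edges in breadth-first order. Each of the first $n^{1/10}$ pairings either meets a vertex seen before or disagrees with the corresponding copy of $\xi$ with probability $O(n^{-1/3})$, so with high probability none does.

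By time reversal of the graphical construction, $|I_{t_n}|$ has the law of the number of vertices $v$ for which the process started from $\{v\}$ is alive at time $t_n$. Restrict this process to the ball of radius $N$ around $v$. Let $E_v^-$ be the event that the restricted process is alive at time $t_n$. Let $E_v^+$ be the event that it is alive at time $t_n$ or infects a vertex at distance $N$ from $v$. The number in question lies between $\sum_v\1_{E_v^-}$ and $\sum_v\1_{E_v^+}$. The vertices are exchangeable, and by the coupling the events for $v=1$ and $v=2$ are asymptotically independent. By Chebyshev's inequality,
\[
\frac1n\sum_v\1_{E_v^\pm}-p_n^\pm\to0\qquad\text{in probability},
\]
where $p_n^\pm$ are the probabilities of the same events for the root of $\widehat\T$.

Let $k$ be as in~\eqref{eq:lowerfinal}. If $D\ge1$, the root infects its first child before recovering with probability $\lambda/(1+\lambda)$. We have $t_n\le e^{B(N-1)}$ for some $B$ and all large $n$. Applying~\eqref{eq:long} to the subtree of that child gives
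\[
\liminf_{n\to\infty}p_n^-\ge c\lambda\,\P[\xi\ge k].
\]

A process that dies out infects finitely many vertices, so $\limsup_np_n^+\le\E[\rho_D]$. Let $K$ and $\gamma$ be as in the proof of Theorem~\ref{thm:precise}. By~\eqref{eq:biased},
\begin{align*}
\E\left[e^{\varphi(D)}\1_{\{D\text{ large}\}}\right]&=\E[D]\;\E\left[\frac{e^{\varphi(\xi+1)}}{\xi+1}\1_{\{\xi+1\text{ large}\}}\right]\\
&\le\frac{C\Phi}{K^2}+C\,\P[\xi+1>\lambda^{-\delta}]\le\frac{C\lambda}K.
\end{align*}
In the last step we used that $K\ge1/\lambda$, that $K$ grows polynomially in $1/\lambda$, and that $\xi$ has all moments. Proposition~\ref{prop:upper} now gives $\E[\rho_D]\le C\lambda e^{-hK}/K$. The theorem follows from~\eqref{eq:lowerfinal} and~\eqref{eq:upperfinal}.
\end{proof}

\appendix

\section{The lifetime of a star}

Test functions that are exponential in the number of infected leaves go back to Pemantle~\cite{Pem}; see also~\cite{HD,HDper}. We use the critical base $1/(1+\lambda)$, which becomes possible after a polynomial correction.

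\begin{proof}[Proof of Lemma~\ref{lem:star}]
Put $a=\lambda k$, $\Lambda=\lambda^2k$ and $q=1/(1+\lambda)$. Uniformly over admissible $k$ we have $\Lambda/\log k\to\infty$. Let $u_0=A(1/\lambda+\Lambda)$, where $A\ge1$ is an absolute constant chosen below, and note that $u_0=o(a)$. For $0\le j\le k$ define
\[
g(j)=\max\{a-j,u_0\}^{-3},\qquad\tilde g(j)=g(0)+\lambda q\sum_{i=1}^jg(i).
\]
Both functions are bounded by $k$. Write the state of the process as $(j,i)$, where $j$ is the number of infected leaves and $i\in\{0,1\}$ is the state of the centre. Let $\mathcal L$ be its generator, and set
\[
f(j,1)=q^jg(j),\qquad f(j,0)=q^j\tilde g(j).
\]
If the centre is healthy, then
\[
\mathcal Lf(j,0)=jq^j\left((1+\lambda)\tilde g(j-1)+\lambda g(j)-(1+\lambda)\tilde g(j)\right)=0.
\]
If it is infected, then
\begin{equation}\label{eq:gen}
\frac{\mathcal Lf(j,1)}{f(j,1)}=\lambda(k-j)\left(\frac{qg(j+1)}{g(j)}-1\right)+j\left(\frac{g(j-1)}{qg(j)}-1\right)+\frac{\tilde g(j)}{g(j)}-1,
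\end{equation}
where terms with rate zero are omitted.

Suppose that $u=a-j\ge u_0+1$, so that $1/u\le\lambda$. The two brackets in~\eqref{eq:gen} equal $-(\lambda-3/u)+O(\lambda^2)$ and $\lambda-3/u+O(\lambda^2)$, with absolute constants in the error terms. Both rates in front of them are at most $a$, and their difference is $u-\lambda j$. So the first two terms add up to $-\lambda u+3+O(\lambda\Lambda)$. Comparison with an integral gives $\tilde g(j)\le g(j)(1+\lambda+\lambda u/2)$. The right side of~\eqref{eq:gen} is therefore at most
\[
-\lambda u/2+4+O(\lambda\Lambda).
\]
Since $\lambda u\ge A(1+\lambda\Lambda)$, this is negative if $A$ is large enough.

If instead $j>a-u_0-1$, we use that the total jump rate is at most $2k$ and that $f\le kq^{j-1}$ at all neighbouring states. In every state we thus have, for a suitable $C_0$,
\[
\mathcal Lf\le2k^2q^{a-u_0-2}\le k^3e^{-(1-C_0\lambda)\Lambda}=k^{-4}/T(k).
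\]
At the absorbing state $f(0,0)=a^{-3}\ge k^{-3}$. In a state with $j\ge a/2$ we have $f\le ke^{-\Lambda/3}\le k^{-4}$. By Dynkin's formula, the process started from such a state is extinct at time $T(k)$ with probability at most $2/k$.

Finally, start from the centre alone. With probability $e^{-1}$ it has no recovery mark in $[0,1]$. Given this, the leaves are infected at time $1$ independently, each with probability $\lambda q(1-e^{-1-\lambda})\ge3\lambda/5$. As $a\to\infty$, at least $a/2$ of them are infected with conditional probability $1-o(1)$. The process is therefore alive at time $T(k)$ with probability at least $e^{-1}-o(1)\ge1/3$.
\end{proof}

\end{document}
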